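\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{rema}[prop]{Remark}
\newtheorem{nota}[prop]{Notation}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\sH}{\mathsf H}
\newcommand{\sN}{\mathsf N}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
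\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Campana points on Heisenberg compactifications]
{Campana points on Heisenberg compactifications by commutative methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G50; 11G35; 14G05}
\keywords{Campana points; Heisenberg group; vector groups; equidistribution}

\begin{abstract}
We give a short proof of Xiao's asymptotic formulas for klt and dlt Campana
points on biequivariant compactifications of the Heisenberg group. Every such
variety is an equivariant compactification of a vector group, and Weyl's
criterion reduces the count to a volume computation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Manin's conjecture \cite{FMT,BM} predicts how fast the number of rational points
of bounded height on a Fano variety grows. Chambert-Loir and Tschinkel proved it
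for equivariant compactifications of vector groups \cite{CT02}, and later counted
integral points on them \cite{CT12}. Shalika and Tschinkel treated biequivariant
compactifications of the Heisenberg group \cite{ST04} and of all unipotent groups
\cite{ST16}, using infinite-dimensional automorphic representations.

Throughout, $G$ is the Heisenberg group over $\Q$, with elements
\[
g(x,z,y)=\begin{pmatrix}1&x&z\\0&1&y\\0&0&1\end{pmatrix},
\]
and $X$ is a \emph{biequivariant compactification} of $G$. This means that $X$
is smooth and projective, that it contains $G$ as a dense open subset, and that
left and right multiplication both extend to actions on $X$.

Pieropan, Smeets, Tanimoto and V\'arilly-Alvarado \cite{PSTV} formulated a Manin
conjecture for Campana points and proved it for vector groups. Xiao \cite{Xiao}
combined their method with that of \cite{ST04} to treat $X$. A recent preprint of
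Takloo-Bighash, Tanimoto and Tschinkel \cite{TTT} counts rational points on
one-sided compactifications of solvable groups, but its introduction notes that
Campana points need a separate analysis. The purpose of this paper is to prove
Xiao's two theorems in a simpler way. We first fix the terminology, which is
that of \cite[\S3]{PSTV}.

\subsection{Campana orbifolds}
We assume that $D=X\setminus G=\bigcup_{\alpha\in\cA}D_\alpha$ has strict normal
crossings. Its components $D_\alpha$ are thus smooth, though perhaps
geometrically reducible. Choose $m_\alpha\in\Z_{\ge1}\cup\{\infty\}$ and put
\[
\eps_\alpha=1-\frac1{m_\alpha},\qquad
D_\eps=\sum_{\alpha\in\cA}\eps_\alpha D_\alpha .
\]
The pair $(X,D_\eps)$ is a \emph{Campana orbifold}. It is always dlt, and it is
klt when every $m_\alpha$ is finite. Fix a finite set $S\ni\infty$ of places and
a \emph{good integral model}, that is, a regular, flat, proper model $\cX$ of
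$X$ over $\Z_S$. Let $\cD_\alpha$ be the closure of $D_\alpha$ in $\cX$.

\subsection{Campana points}
For $p\notin S$, a point $g\in G(\Q_p)$ extends to a $\Z_p$-point of $\cX$. Let
$n_p(\cD_\alpha,g)$ be its intersection multiplicity with $\cD_\alpha$, and put
\[
G(\Q_p)_\eps=\{g: \text{for each $\alpha$, }\ n_p(\cD_\alpha,g)=0
\ \text{ or }\ n_p(\cD_\alpha,g)\ge m_\alpha\}.
\]
The \emph{Campana points} in $G$ are the $g\in G(\Q)$ that lie in
$G(\Q_p)_\eps$ for all $p\notin S$. They form a set $G(\Q)_\eps$, which is empty
unless
\begin{equation}\label{eq:sol}
G(\Q_p)_\eps\ne\emptyset\quad\text{for all }p\notin S.
\end{equation}

\subsection{A log Manin conjecture}
Let $L$ be a big $\Q$-divisor. As in \cite{PSTV,Xiao}, we give it a smooth
adelic metric. Let $\sH$ be the associated height, and put
\[
\sN(T)=\#\{g\in G(\Q)_\eps:\sH(g)\le T\}.
\]
Let $a$ be the least real number for which $aL+K_X+D_\eps$ is in the effective
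cone. In the klt case, let $b$ be the codimension of the smallest face of the
cone containing this class.

\begin{conj}[{\cite[Conjecture 1.1]{PSTV}}]\label{conj}
Let $(X,D_\eps)$ be klt with $-(K_X+D_\eps)$ ample, and let $L$ be big and nef.
If the set of Campana points is not thin, then the number of those of height at
most $T$ outside a suitable thin set is asymptotic to $CT^a(\log T)^{b-1}$. Here
$C>0$ is the Tamagawa constant of \cite[\S3.3]{PSTV}.
\end{conj}

\subsection{Main results}
The following are Theorems 1.3 and 1.4 of \cite{Xiao}. We do not need Assumption
6.1 of that paper, which concerns the closure in $X$ of the subgroup $\{x=0\}$.

\begin{theo}\label{thm:klt}
Suppose that $(X,D_\eps)$ is klt and that $aL+K_X+D_\eps$ is rigid, that is, of
Iitaka dimension zero. If \eqref{eq:sol} holds, then
\[
\sN(T)\sim\frac{c}{a(b-1)!}\,T^a(\log T)^{b-1},
\]
where $c>0$ is given by \eqref{eq:tam}. In particular, Conjecture \ref{conj}
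holds, and the Campana points on $D$ can be taken as the exceptional set.
\end{theo}

For $v\in S$, let $b_v$ be the largest number of components $D_\alpha$ with
$\eps_\alpha=1$ that pass through one point of $X(\Q_v)$.

\begin{theo}\label{thm:dlt}
Let the weights be arbitrary and let $L=-(K_X+D_\eps)$. Put
$b=\#\{\alpha:\eps_\alpha<1\}+\sum_{v\in S}b_v$. Then $b\ge1$, and if
\eqref{eq:sol} holds, there is a constant $c>0$ with
\[
\sN(T)\sim\frac{c}{(b-1)!}\,T(\log T)^{b-1}.
\]
\end{theo}

\begin{rema}
Condition \eqref{eq:sol} only excludes cases in which $\sN(T)$ is identically
zero. In Conjecture \ref{conj} it follows from non-thinness. In
\cite[Theorem 1.4]{Xiao} it is tacit, and Remark \ref{rem:example} shows that
the theorem is false without it. We assume it from now on.
\end{rema}

The proof starts from a one-line matrix identity: coordinatewise addition on $G$
is the composite of a left and a right multiplication. Hence $X$ is also an
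equivariant compactification of $\Ga^3$ (Proposition \ref{prop:additive}), and
the representation theory of $G$ can be dropped altogether. We have not seen
this observation in the literature. It already shows that Xiao's theorems are
special cases of \cite[Theorems 1.2 and 1.4]{PSTV}.

We do not appeal to those theorems, because the commutative count can be
shortened too. By Weyl's criterion, $\sN(T)$ is asymptotic to the volume of an
adelic height ball, provided that the mean of each \emph{fixed} nontrivial
character over the ball tends to zero (\S\ref{sec:heights}). We compute the
volume in \S\ref{sec:I}. We find the cancellation at large primes in
\S\ref{sec:II}, which is enough for Theorem \ref{thm:klt}, and at the real place
in \S\ref{sec:III}. No infinite sum over characters occurs, so no estimate has
to be uniform in the character. No oscillatory integral is continued
analytically, and no resolution of indeterminacy is needed. Apart from textbook
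facts, we quote only Proposition \ref{prop:pic}, the Lang--Weil estimate and a
Tauberian theorem.

Several ideas are borrowed. Comparing a count with a volume by smoothing is the
method of \cite{DRS,EM}. The volume computation is the standard one of
\cite{CT10} and \cite[\S7]{PSTV}. That a pole of a linear form causes
cancellation at large primes goes back to \cite{CT02}. For rational points,
\cite{TTT} also combines smoothing with averaging over contacts with a polar
divisor, and it is the closest precedent for \S\ref{sec:heights} and
\S\ref{sec:II}. Lemma \ref{lem:pole} is a variant of the translation argument in
\cite[Lemma 3.5.4]{CT12}.

\section{Geometry of biequivariant compactifications}

\begin{prop}\label{prop:additive}
Identify $G$ with $\Ga^3$, as a variety, by means of its matrix entries. Then
the action of $\Ga^3$ on itself by translation extends to $X$ and preserves
each $D_\alpha$.
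\end{prop}

\begin{proof}
Matrix multiplication gives
\[
g(0,0,y')\,g(x,z,y)\,g(x',z',0)=g(x+x',z+z',y+y').
\]
For $P\in X$ and $u=(x',z',y')$ we therefore define
\[
P+u=g(0,0,y')\cdot P\cdot g(x',z',0).
\]
This is a morphism $\Ga^3\times X\to X$. It satisfies the axioms of an action on
the dense open set $G$, hence on $X$. Being connected, $\Ga^3$ preserves each
component of $X\setminus G$.
\end{proof}

\begin{rema}
The proposition holds for every unipotent group of class two in characteristic
zero. In exponential coordinates, put $P+u=\exp(u/2)\cdot P\cdot\exp(u/2)$ and
use the identity $\exp(u/2)\exp(w)\exp(u/2)=\exp(w+u)$.
\end{rema}

From now on the only group law we use on $G$ is addition, and the letters $x,y$
are free to denote local coordinates.

\begin{prop}[{\cite[Proposition 1.5]{ST04}; see also \cite{HT}}]\label{prop:pic}
The $D_\alpha$ form a basis of $\Pic(X)$ and generate the effective cone. One
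has $-K_X=\sum\kappa_\alpha D_\alpha$ with all $\kappa_\alpha\ge2$.
\end{prop}

\begin{nota}
We treat the two theorems together. Write $L=\sum\lambda_\alpha D_\alpha$. In
both cases every $\lambda_\alpha$ is positive, and
$a=\max_\alpha(\kappa_\alpha-\eps_\alpha)/\lambda_\alpha>0$. Put
\[
\cN=\{\alpha:\eps_\alpha=1\},\qquad
\cC=\{\alpha\notin\cN: a\lambda_\alpha=\kappa_\alpha-\eps_\alpha\},\qquad
e_\alpha(s)=\lambda_\alpha s-\kappa_\alpha+1 .
\]
In Theorem \ref{thm:klt} we have $\cN=\emptyset$. In Theorem \ref{thm:dlt} we
have $a=1$ and $\cC=\cA\setminus\cN$. In both cases
$b=\#\cC+\sum_{v\in S}b_v$, and
\begin{equation}\label{eq:e}
\begin{aligned}
m_\alpha e_\alpha(a)&\ge1 &&\text{for $\alpha\notin\cN$, with equality exactly
for $\alpha\in\cC$},\\
e_\alpha(s)&=\lambda_\alpha(s-a)&&\text{for $\alpha\in\cN$}.
\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{eq:bpos}
\#\cC+b_\infty\ge1 .
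\end{equation}
Indeed, if $\cC=\emptyset$ then $\cN=\cA$, and $D(\R)\neq\emptyset$ because
$G(\R)$ is not compact.
\end{nota}

\section{Height functions and Weyl's criterion}\label{sec:heights}

\subsection{Height functions}
Let $\bA$ be the adele ring of $\Q$. Let $\mathrm dg=\prod_v\mathrm dg_v$ be the
usual Haar measure on $G(\bA)=\bA^3$, for which $\Z_p^3$ and $\bA^3/\Q^3$ have
volume $1$. The canonical section of $L$ gives a factorization
$\sH=\prod_v\sH_v$, which extends $\sH$ to $G(\bA)$. Let $\delta_p$ be the
indicator function of $G(\Q_p)_\eps$ for $p\notin S$. Put $\delta_v=1$ for
$v\in S$, and $\delta=\prod_v\delta_v$.

By a \emph{chart} at $P\in X(\Q_v)$ we mean a small box in analytic coordinates
centred at $P$. We require that the coordinates include a local equation
$x_\alpha$ of each $D_\alpha$ through $P$, and that the box meets no other
component. In a chart,
\begin{equation}\label{eq:chart}
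\sH_v=h\prod_\alpha|x_\alpha|_v^{-\lambda_\alpha},\qquad
\mathrm dg_v=\omega\prod_\alpha|x_\alpha|_v^{-\kappa_\alpha}\dd x,
\end{equation}
where $\mathrm dx$ is the coordinate measure and $h,\omega$ are positive smooth
functions. At a finite place, smooth means locally constant. For $p\notin S$ the
function $n_p(\cD_\alpha,\cdot)-\ord_p x_\alpha$ is also locally constant, since
$\cD_\alpha$ is a Cartier divisor on the regular scheme $\cX$. So $\delta_p$
extends to a locally constant function on $X(\Q_p)$, which vanishes near
$D_\alpha$ for $\alpha\in\cN$.

All but finitely many primes $p\notin S$ are \emph{good}, in the following
sense. Over $\Z_p$, the model $\cX$ is smooth, and $\sum\cD_\alpha$ has relative
strict normal crossings and complement $\Ga^3$. The action of $\Ga^3$ extends to
$\cX$ and preserves each $\cD_\alpha$. Every residue disc is a chart
$(p\Z_p)^3$ in which $h=\omega=1$ and $n_p(\cD_\alpha,\cdot)=\ord_px_\alpha$.

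By \eqref{eq:chart}, $\sH$ is bounded below by a positive constant, and the sets
$\{\sH_v\le T\}\subset G(\Q_v)$ are compact. Put
\[
B(T)=\{g\in G(\bA):\delta(g)=1,\ \sH(g)\le T\},\qquad V(T)=\Vol B(T).
\]
Thus $\sN(T)=\#(G(\Q)\cap B(T))$.

\begin{lemm}\label{lem:round}
For every $\theta>1$ there is a symmetric neighbourhood $\Omega$ of $0$ in
$G(\bA)$ such that $B(T)+\Omega\subset B(\theta T)$ for all $T$.
\end{lemm}

\begin{proof}
The action of Proposition \ref{prop:additive} pulls $D_\alpha$ back to
$\Ga^3\times D_\alpha$. Hence the functions
\[
\log\sH_v(g+u)-\log\sH_v(g)\quad\text{and, for $v\notin S$,}\quad
n_v(\cD_\alpha,g+u)-n_v(\cD_\alpha,g)
\]
extend continuously to $(u,g)\in\Q_v^3\times X(\Q_v)$. They vanish at $u=0$ and
$X(\Q_v)$ is compact, so they tend to $0$ with $u$, uniformly in $g$. The second
takes integer values, so it is zero for small $u$. At a good prime $p$, both are
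zero for all $u\in\Z_p^3$.
\end{proof}

\subsection{Weyl's criterion}
Let $\psi=\prod_v\psi_v$ be the standard character of $\bA/\Q$, with
$\psi_\infty(t)=e^{-2\pi it}$ and $\ker\psi_p=\Z_p$. The characters of the
compact group $\bA^3/\Q^3$ are the $\psi\circ f$, where $f$ is a linear form on
$G$ with rational coefficients. Put
\[
W_f(T)=\int_{B(T)}\psi(f(g))\dd g .
\]

\begin{lemm}\label{lem:weyl}
Suppose that $V(T)\sim CT^a(\log T)^{b-1}$ with $C>0$, and that
$W_f(T)=o(V(T))$ for each fixed $f\ne0$. Then $\sN(T)\sim V(T)$.
\end{lemm}

\begin{proof}
Take $\theta$ and $\Omega$ as in Lemma \ref{lem:round}. Let $\phi\ge0$ be
continuous, of integral $1$, with compact support in $\Omega$. Then
$\Phi(g)=\sum_{\gamma\in G(\Q)}\phi(g-\gamma)$ is a continuous function of mean
$1$ on $\bA^3/\Q^3$. Integrating term by term and using Lemma \ref{lem:round},
we get
\[
\int_{B(T/\theta)}\Phi\dd g\ \le\ \sN(T)\ \le\ \int_{B(\theta T)}\Phi\dd g .
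\]
Since $\Phi$ is a uniform limit of finite linear combinations of characters, the
hypothesis gives $\int_{B(T)}\Phi\dd g\sim V(T)$. So all limit points of
$\sN(T)/V(T)$ lie in $[\theta^{-a},\theta^a]$. Now let $\theta\to1$.
\end{proof}

\section{Height integrals I: the volume}\label{sec:I}

In this section we find the asymptotics of $V(T)$ from its Mellin transform
\[
\sZ(s)=\int_0^\infty T^{-s}\dd V(T)=\prod_v\sZ_v(s),\qquad
\sZ_v(s)=\int_{G(\Q_v)}\sH_v^{-s}\delta_v\dd g_v .
\]
We write $\eta$ for a sufficiently small positive number, independent of $v$.

\subsection{Local integrals}

\begin{lemm}\label{lem:local}
\begin{enumerate}
\item For $p\notin S$, the integral $\sZ_p(s)$ converges for $\Re s>a-\eta$, and
$\sZ_p(a)>0$.
\item For $v\in S$, the integral $\sZ_v(s)$ converges for $\Re s>a$ and extends
meromorphically to $\Re s>a-\eta$. Its poles have order at most $b_v$, and
$\lim_{s\to a}(s-a)^{b_v}\sZ_v(s)>0$. The only possible pole of $\sZ_\infty$ is
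$s=a$.
\end{enumerate}
\end{lemm}

\begin{proof}
By \eqref{eq:chart} and a smooth partition of unity on $X(\Q_v)$, the function
$\sZ_v(s)$ is a finite sum of integrals over charts,
\[
\int\phi(x,s)\prod_\alpha|x_\alpha|_v^{e_\alpha(s)-1}\dd x .
\]
Here $\phi$ is smooth and compactly supported in $x$, entire in $s$, and
nonnegative for real $s$. By \eqref{eq:e}, the factors with $\alpha\notin\cN$
are integrable for $\Re s>a-\eta$, and the others for $\Re s>a$. For
$p\notin S$, the function $\delta_p$ vanishes near the components in $\cN$, and
by \eqref{eq:sol} it equals $1$ on a nonempty open set. This proves (1).

Let $v\in S$, and suppose that the chart involves $r$ components from $\cN$, so
that $r\le b_v$. Each of these $r$ variables gives rise to one polar factor. For
$v=\infty$ the factor is $e_\alpha(s)^{-1}$, by an integration by parts. For
$v=p$ it is $(1-p^{-e_\alpha(s)})^{-1}$, by summing a geometric series. In
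either case, as $s\to a$, the product of the integral with $(s-a)^r$ tends to a
positive multiple of
\[
\int\phi(x,a)\prod_{\alpha\notin\cN}|x_\alpha|_v^{e_\alpha(a)-1},
\]
taken over the locus where the $r$ variables vanish. This limit is nonnegative.
By the definition of $b_v$, it is positive for some chart with $r=b_v$.
\end{proof}

\subsection{Euler products}
Let $F_\alpha$ be the algebraic closure of $\Q$ in the function field of
$D_\alpha$, and let $r_\alpha(p)$ be the number of its primes of degree one
above $p$. For a fixed dense open subset $U\subset D_\alpha$, spread out over
almost all primes, the Lang--Weil estimate \cite{LW} gives
\begin{equation}\label{eq:LW}
\#U(\F_p)=r_\alpha(p)p^2+O(p^{3/2}).
\end{equation}

\begin{lemm}\label{lem:euler}
For $\Re s>a$ we have
\[
\prod_{p\notin S}\sZ_p(s)=\Pi(s)\prod_{\alpha\in\cC}
\zeta_{F_\alpha}(m_\alpha e_\alpha(s)),
\]
where $\Pi$ is an Euler product that converges absolutely and is holomorphic for
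$\Re s>a-\eta$. Moreover $\Pi(a)>0$.
\end{lemm}

\begin{proof}
Let $p$ be good. For $A\subset\cA$, let $N_A(p)=O(p^{3-\#A})$ be the number of
points of $\cX(\F_p)$ that lie on $\cD_\alpha$ exactly for $\alpha\in A$.
Summing \eqref{eq:chart} over the residue discs gives
\[
\sZ_p(s)=\sum_{A\subset\cA\setminus\cN}\frac{N_A(p)}{p^{3-\#A}}
\prod_{\alpha\in A}\Bigl(\bigl(1-p^{-1}\bigr)
\sum_{j\ge m_\alpha}p^{-je_\alpha(s)}\Bigr).
\]
The term $A=\emptyset$ equals $1$. By \eqref{eq:e}, every other term is
$O(p^{-1-\eta})$ for $\Re s>a-\eta$, unless $A=\{\alpha\}$ with $\alpha\in\cC$.
Applying \eqref{eq:LW} to the latter terms, we find
\begin{equation}\label{eq:factor}
\sZ_p(s)=1+\sum_{\alpha\in\cC}r_\alpha(p)p^{-m_\alpha e_\alpha(s)}
+O(p^{-1-\eta}).
\end{equation}
The Euler factor at $p$ of the product of zeta functions has the same expansion.
So the factors of $\Pi$ at good primes are $1+O(p^{-1-\eta})$. By Lemma
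\ref{lem:local}(1), all its factors are holomorphic, and positive at $a$.
\end{proof}

\subsection{Volumes}
The finite places of $S$ may produce poles on the line $\Re s=a$ other than $a$.
We therefore use the following form of the Ikehara--Ingham--Delange theorem.

\begin{theo}[{\cite[\S II.7.5, Theorem 11]{Ten}}]\label{thm:tauber}
Let $M$ be a nondecreasing function on $(0,\infty)$ that vanishes near $0$, and
suppose that $F(s)=\int T^{-s}\dd M(T)$ converges for $\Re s>a>0$. Let $c>0$,
let $b\ge1$ be an integer, and put $R(s)=F(a+s)/(a+s)-c/(as^b)$. If, for every
$\tau_0>0$,
\[
\sigma^{b-1}\int_{-\tau_0}^{\tau_0}|R(2\sigma+i\tau)-R(\sigma+i\tau)|\dd\tau
\longrightarrow0\qquad(\sigma\to0^+),
\]
then $M(T)\sim\frac{c}{a(b-1)!}T^a(\log T)^{b-1}$.
\end{theo}

The hypothesis holds if $F(s)-c(s-a)^{-b}$ is meromorphic near $\Re s\ge a$ with
all poles of order less than $b$. Indeed, a pole of order $j$ contributes
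$O(\sigma^{1-j})$ to the integral, and the holomorphic part contributes
$O(\sigma)$.

For a compact set $Y\subset G(\Q_v)$ put
\[
\mu_v(Y)=\sZ_v(a)^{-1}\int_Y\sH_v^{-a}\delta_v\dd g_v\in[0,1],
\]
with the convention that $\mu_v(Y)=0$ if $\sZ_v$ has a pole at $a$.

\begin{prop}\label{prop:volume}
The limit $c=\lim_{s\to a}(s-a)^b\sZ(s)$ exists and is positive, and
\[
V(T)\sim\frac{c}{a(b-1)!}\,T^a(\log T)^{b-1}.
\]
If $\Sigma$ is a finite set of places and the sets $Y_v\subset G(\Q_v)$,
$v\in\Sigma$, are compact, then
\begin{equation}\label{eq:weights}
\lim_{T\to\infty}\frac1{V(T)}\int_{B(T)}
\prod_{v\in\Sigma}\Bigl(1-\tfrac12\one_{Y_v}(g_v)\Bigr)\dd g
=\prod_{v\in\Sigma}\Bigl(1-\tfrac12\mu_v(Y_v)\Bigr).
\end{equation}
\end{prop}

\begin{proof}
By Lemmas \ref{lem:local} and \ref{lem:euler}, $\sZ$ has a pole of order $b$ at
$a$ with positive leading coefficient. Its other poles have order at most
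$b-\#\cC-b_\infty$, which is less than $b$ by \eqref{eq:bpos}. So Theorem
\ref{thm:tauber} applies.

Inserting the weights subtracts the entire function
$\frac12\int_{Y_v}\sH_v^{-s}\delta_v\dd g_v$ from $\sZ_v(s)$ for each
$v\in\Sigma$. This preserves the bounds on the poles and multiplies $c$ by the
right side of \eqref{eq:weights}. Apply Theorem \ref{thm:tauber} again.
\end{proof}

\section{Height integrals II: cancellation at large primes}\label{sec:II}

In this section and the next we fix a linear form $f\ne0$, and we view it as a
rational function on $X$.

\begin{prop}\label{prop:finite}
If $f$ has a pole along some $D_\alpha$ with $\alpha\in\cC$, then
$W_f(T)=o(V(T))$.
\end{prop}

\begin{proof}
Let $d\ge1$ be the order of the pole, and put $m=m_\alpha$. Remove from
$D_\alpha$ the other boundary components and the closure of the plane $\{f=0\}$,
and call the result $U$. Let $p\nmid 2d$ be a sufficiently large good prime. On
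the residue disc of a point of $U(\F_p)$ we have $f=\varphi\,x_\alpha^{-d}$,
where $\varphi$ is an invertible power series over $\Z_p$ in the three
coordinates. As $p\nmid d$, we may replace the coordinate $x_\alpha$ by
$x_\alpha(\varphi/\varphi(0))^{-1/d}$. So we may assume that $\varphi$ is a
constant in $\Z_p^\times$.

Let $Y_p$ be the union, over these discs, of the compact sets
$\{\ord_px_\alpha=m\}$. On $Y_p$ we have $\delta_p=1$ and
$\sH_p=p^{m\lambda_\alpha}$. The mean of $\psi_p\circ f$ over each piece of
$Y_p$ equals the mean of $\psi_p(\varphi\,p^{-md}w^{-d})$ over
$w\in\Z_p^\times$. If $md=1$, this is $-1/(p-1)$. If $md\ge2$, it is $0$: the
map $w\mapsto w^{-d}$ sends each coset of $p\Z_p$ in $\Z_p^\times$ isometrically
onto such a coset, and $\psi_p$ is nontrivial on $p^{1-md}\Z_p$. In both cases
\begin{equation}\label{eq:half}
\Bigl|\int_{Y_p}\psi_p(f)\dd g_p\Bigr|\le\tfrac12\Vol Y_p .
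\end{equation}
Since $me_\alpha(a)=1$, the estimates \eqref{eq:LW} and \eqref{eq:factor} give
\[
\mu_p(Y_p)=\frac{\#U(\F_p)\,(1-p^{-1})}{p^{3}\,\sZ_p(a)}
=\frac{r_\alpha(p)}p+O(p^{-3/2}).
\]
Hence $\sum_p\mu_p(Y_p)=\infty$, because $\zeta_{F_\alpha}$ has a pole at $1$.

Let $\Sigma$ be a finite set of such primes. Partition $B(T)$ according to the
set $J=\{p\in\Sigma:g_p\in Y_p\}$. As $\sH_p$ and $\delta_p$ are constant on
$Y_p$, the part indexed by $J$ is the product of $\prod_{p\in J}Y_p$ with a set
in the remaining places. By \eqref{eq:half}, its contribution to $W_f(T)$ is at
most $2^{-\#J}$ times its volume in absolute value. Summing over $J$ and using
\eqref{eq:weights}, we obtain
\[
\limsup_{T\to\infty}\frac{|W_f(T)|}{V(T)}
\le\prod_{p\in\Sigma}\Bigl(1-\tfrac12\mu_p(Y_p)\Bigr).
\]
The right side tends to $0$ as $\Sigma$ grows.
\end{proof}

\section{Height integrals III: cancellation at the real place}\label{sec:III}

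This section is needed only for Theorem \ref{thm:dlt}. We assume that
\begin{equation}\label{eq:case}
L=-(K_X+D_\eps),\quad\text{and $f$ has no pole along any $D_\alpha$ with
$\alpha\notin\cN$.}
\end{equation}
Put $r=b_\infty$. Since $f$ is unbounded on $G(\R)$, its polar divisor has a
real point, so $r\ge1$.

Given a chart at $P\in X(\R)$, let $A=\{\alpha\in\cN:P\in D_\alpha\}$. We now
write $x=(x_\alpha)_{\alpha\in A}$, and $y$ for the remaining coordinates. By
\eqref{eq:case} there is a convergent Laurent expansion
\begin{equation}\label{eq:laurent}
f=\sum_{k\in\Z^A}f_k(y)\,x^k,
\end{equation}
with analytic coefficients and with exponents bounded below. The first lemma
says that $f$ tends to infinity along almost every monomial path into a deepest
real stratum.

\begin{lemm}\label{lem:pole}
Suppose that $\#A=r$, and that the entries of $t\in\R_{>0}^A$ are linearly
independent over $\Q$. Then $\nu=\min\{k\cdot t:f_k\not\equiv0\}$ is negative.
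\end{lemm}

\begin{proof}
The set $M=\bigcap_{\alpha\in A}D_\alpha(\R)$ is compact and stable under
translation by $\R^3$. By the maximality of $r$, it meets no other component
from $\cN$. So $f$ has an expansion \eqref{eq:laurent} at every $Q\in M$, and
this defines a number $\nu(Q)$.

A change of coordinates multiplies each $x_\alpha$ by a unit. It therefore turns
$f_k(y)x^k$ into $x^k$ times a power series. The restriction of this series to
$M$ is a unit multiple of $f_k$, and is $f_0$ itself when $k=0$. Since the
numbers $k\cdot t$ are distinct, $\nu(Q)$ does not depend on the coordinates,
and if $\nu(Q)\ge0$ then neither does $f_0(Q)$. By analyticity, $\nu$ is locally
constant on $M$. Thus $M'=\{Q:\nu(Q)\ge0\}$ is compact, and $f_0$ is a
continuous function on it.

Translation by $u\in\R^3$ takes charts to charts and adds the constant $f(u)$ to
$f$. So it preserves $M'$, and $f_0(Q+u)=f_0(Q)+f(u)$ for $Q\in M'$. As $f_0$ is
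bounded on $M'$ and $f(u)$ is arbitrary, $M'$ is empty.
\end{proof}

\begin{lemm}\label{lem:real}
The integral $I(T)=\int_{\sH_\infty\le T}\psi_\infty(f)\dd g_\infty$ is
$o(T(\log T)^{r-1})$.
\end{lemm}

\begin{proof}
By a partition of unity, we may insert a smooth cutoff $\chi$ supported in one
chart. We take the chart to be $(-1,1)^3$, with $h$ and $\omega$ smooth and
positive on its closure and with \eqref{eq:laurent} valid on a larger polydisc.
Since $\kappa_\alpha=\lambda_\alpha+1$ for $\alpha\in A$, formula
\eqref{eq:chart} becomes
\[
\sH_\infty=\frac h{q(y)}\prod_{\alpha\in A}|x_\alpha|^{-\lambda_\alpha},\qquad
\mathrm dg_\infty=\omega\,\rho(y)\prod_{\alpha\in A}
|x_\alpha|^{-\lambda_\alpha-1}\dd x\dd y .
\]
Here $q=\prod|y_\beta|^{\lambda_\beta}\le1$ and
$\rho=\prod|y_\beta|^{-\kappa_\beta}$, where the $y_\beta$ are the local
equations of the components outside $\cN$. The function
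$q\rho=\prod|y_\beta|^{-\eps_\beta}$ is integrable.

If $A=\emptyset$, then $T^{-1}\one_{\sH_\infty\le T}\,\rho\ll q\rho$. The chart
then contributes $o(T)$, by dominated convergence.

Otherwise, in each orthant substitute $x_\alpha=\pm e^{-\ell t_\alpha}$, where
$\ell>0$ and $t$ runs over the simplex
$\{t\in\R_{>0}^A:\sum\lambda_\alpha t_\alpha=1\}$. For a suitably normalized
Lebesgue measure $\mathrm dt$ on the simplex, the orthant contributes
$\iint J\rho(y)\dd t\dd y$, where
\[
J=\int_{\ell>0,\ he^\ell\le Tq(y)}
\psi_\infty(f)\,\chi\,\omega\,e^\ell\ell^{\#A-1}\dd\ell
\ \ll\ q(y)\,T(\log T)^{\#A-1}
\]
uniformly in $t$, $y$ and $T\ge2$. This bound settles the case $\#A<r$. When
$\#A=r$, it shows by dominated convergence that it is enough to prove $J=o(T)$
for almost every fixed $(t,y)$.

Almost every $t$ satisfies the hypothesis of Lemma \ref{lem:pole}. Let $k$ be
the unique exponent with $k\cdot t=\nu<0$. For almost every $y$ we have
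$q(y)f_k(y)\ne0$. Regard $f$ as a function of $\ell$. Differentiating
\eqref{eq:laurent} termwise gives
\[
|f'|\asymp e^{|\nu|\ell},\qquad f''\ll e^{|\nu|\ell}\qquad(\ell\ge\ell_0),
\]
for some $\ell_0\ge1$. After enlarging $\ell_0$, the function $he^\ell$ is
increasing for $\ell\ge\ell_0$. For large $T$, the range of integration beyond
$\ell_0$ is thus an interval $[\ell_0,\ell_1]$ with $\ell_1=\log T+O(1)$. On it,
$\chi\omega e^\ell\ell^{r-1}$ and its derivative are $O(e^\ell\ell^{r-1})$. One
integration by parts now gives
\[
J\ll1+e^{(1-|\nu|)\ell_1}\ell_1^{r-1}
+\int_{\ell_0}^{\ell_1}e^{(1-|\nu|)\ell}\ell^{r-1}\dd\ell=o(T).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:real}
If \eqref{eq:case} holds, then $W_f(T)=o(V(T))$.
\end{prop}

\begin{proof}
Lemma \ref{lem:local} and Theorem \ref{thm:tauber} show that
$\Vol\{\sH_\infty\le T\}\asymp T(\log T)^{r-1}$ for large $T$. Let $\xi>0$. By
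Lemma \ref{lem:real}, there is a $T_0$ such that
$|I(T)|\le\xi\Vol\{\sH_\infty\le T\}$ for $T>T_0$. Let $Y$ be the compact set
$\{\sH_\infty\le T_0\}$. Then
\[
|I(T)|\le\int_{\sH_\infty\le T}(\xi+\one_Y)\dd g_\infty\qquad\text{for all }T>0.
\]
Replace $T$ by $T/\prod_p\sH_p(g_p)$, multiply by $\prod_p\delta_p(g_p)$, and
integrate over the finite adeles. This gives
\[
|W_f(T)|\le\xi V(T)+\int_{B(T)}\one_Y(g_\infty)\dd g .
\]
Since $\sZ_\infty$ has a pole at $a$, we have $\mu_\infty(Y)=0$. By
\eqref{eq:weights}, the last integral is $o(V(T))$. Now let $\xi\to0$.
\end{proof}

\section{Proof of the main results}

By Lemma \ref{lem:weyl} and Proposition \ref{prop:volume}, both asymptotic
formulas hold, with $c=\lim_{s\to a}(s-a)^b\sZ(s)>0$, as soon as
$W_f(T)=o(V(T))$ for every $f\ne0$.

\subsection{Proof of Theorem \ref{thm:klt}}
The effective divisor
\[
aL+K_X+D_\eps=\sum_\alpha(a\lambda_\alpha-\kappa_\alpha+\eps_\alpha)D_\alpha
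\]
has support $\bigcup_{\alpha\notin\cC}D_\alpha$. If this support contained all
the poles of a linear form $f\ne0$, then $1$ and $f$ would be independent
sections of a multiple of the divisor, contrary to rigidity. So Proposition
\ref{prop:finite} applies to every $f\ne0$, and the asymptotic formula follows.

It remains to write out the constant. By Lemma \ref{lem:euler},
\[
c=\prod_{\alpha\in\cC}
\frac{\operatorname{Res}_{s=1}\zeta_{F_\alpha}(s)}{m_\alpha\lambda_\alpha}
\cdot\sZ_\infty(a)\prod_p\Bigl(\sZ_p(a)\prod_{\alpha\in\cC}
\zeta_{F_\alpha,p}(1)^{-1}\Bigr),
\]
where $\zeta_{F_\alpha,p}$ is the Euler factor at $p$. Let
$X^\circ=X\setminus\bigcup_{\alpha\notin\cC}D_\alpha$. Its geometric Picard
group is the permutation module on the geometric components of the $D_\alpha$
with $\alpha\in\cC$, and has $L$-function
$\prod_{\alpha\in\cC}\zeta_{F_\alpha}$. The zeta factors above are therefore the
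convergence factors of the Tamagawa measure $\tau_{X^\circ}$. Write $\sH(E,g)$
for the height attached to a metrized boundary divisor $E$. The local Tamagawa
measures are $\sH_v(K_X,g)\dd g_v$. With
$\tau_{X^\circ,D_\eps}=\sH(D_\eps,\cdot)\,\tau_{X^\circ}$, the formula for $c$
reads
\begin{equation}\label{eq:tam}
c=\prod_{\alpha\in\cC}\frac1{m_\alpha\lambda_\alpha}
\int_{X^\circ(\bA)_\eps}\sH(aL+K_X+D_\eps,g)^{-1}\dd\tau_{X^\circ,D_\eps},
\end{equation}
where $X^\circ(\bA)_\eps$ is the set on which $\delta=1$. So $c/(a(b-1)!)$ is
the constant of Conjecture \ref{conj}, in the form in which it appears in
\cite[\S9]{PSTV} and \cite[\S7.1]{Xiao}.

Finally, the Campana points on $D$ form a thin set. If the set of all Campana
points is not thin, then $G(\Q)_\eps\neq\emptyset$, so \eqref{eq:sol} holds and
the conjecture follows. \qed

\subsection{Proof of Theorem \ref{thm:dlt}}
Here $a=1$ and $\cC=\cA\setminus\cN$, and $b\ge1$ by \eqref{eq:bpos}. Let
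$f\ne0$. If $f$ has a pole along a component in $\cC$, then Proposition
\ref{prop:finite} applies. If not, then \eqref{eq:case} holds and Proposition
\ref{prop:real} applies. \qed

\begin{rema}\label{rem:example}
A good integral model need not satisfy \eqref{eq:sol}. Embed $G$ in $\bP^3$ by
$g(x,z,y)\mapsto[1:x:y:z]$, and let $X$ be the blow-up of the point $[0:0:0:1]$,
which both actions fix. Then $X$ is a $\bP^1$-bundle over the plane with
coordinates $[t:x:y]$. It has fibre coordinates $u,v$ of degrees $1,0$, and the
exceptional divisor is $E=\{v=0\}$. Adjoin a fibre coordinate $w$ of degree $4$,
and define a flat projective model $\cX$ over $\Z$ by
\[
2w=xy(x+y)\,u+Qv,\qquad Q=t^4+t(x^3+x^2y+y^3)+(x^2+xy+y^2)^2 .
\]
Modulo $2$, the form $Q$ restricts to an irreducible quartic on each of the
three lines $xy(x+y)=0$. So the curve $Q=0$ meets their union transversally,
which makes $\cX$ regular. The three lines cover $\bP^2(\F_2)$, so every point
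of $\cX(\F_2)$ has $v=0$ and lies on the closure of $E$. If $S=\{\infty\}$ and
$E$ has weight $1$, then $G(\Q_2)_\eps$ is empty.
\end{rema}

\end{document}
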